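\documentclass{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{condition}[theorem]{Condition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\pf}{\noindent\textbf{Proof: }}

\begin{document}

\title{Shafarevich's Conjecture for CY Manifolds\\ with Non-Zero Yukawa Coupling\\ (A Direct Proof)}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Liu, Todorov, Yau and Zuo proved that a family of polarized Calabi--Yau manifolds over a curve is rigid if its Yukawa coupling is not identically zero. They also proved that there are finitely many such families with given base, degeneration locus and Hilbert polynomial. We give a direct proof of both statements. Rigidity follows from one curvature identity, applied first along the deformation parameter and then along the curve. Finiteness follows from the same identity and Nadel's vanishing theorem. We do not use degenerations of Hodge structures, stability of Higgs bundles, or the quasi-projectivity of the moduli space.
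\end{abstract}

\tableofcontents

\section{Introduction}

Shafarevich conjectured in 1962 that a fixed algebraic curve carries only finitely many non-isotrivial smooth families of Riemann surfaces of a given genus $g\geq2$. Parshin proved this for a compact base, and Arakelov proved it in general. See \cite{Par} and \cite{Ar}. Their argument has two halves: the families are parametrized by a scheme of finite type (boundedness), and none of them deforms (rigidity).

In higher dimension rigidity can fail. Faltings gave examples for abelian varieties in \cite{Fa}. Liu, Todorov, Yau and Zuo gave examples for Calabi--Yau (CY) manifolds in \cite{LTYZ1}. The main theorem of \cite{LTYZ1} says that a non-zero Yukawa coupling restores both rigidity and finiteness.

The setting is as follows. Let $C$ be a connected compact Riemann surface, let $S\subset C$ be a finite set, and put $U=C\setminus S$. We consider families of polarized CY $n$-folds over $C$ which degenerate only over $S$, and we identify two of them if they are isomorphic over $U$. Thus we deal with smooth families $\mathcal X\to U$.

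\begin{condition}\label{Y}
For some fibre $M$ of $\mathcal X\to U$, the Kodaira--Spencer class $\phi\in H^1(M,\Theta_M)$ of the family satisfies $\wedge^n\phi\neq0$ in $H^n(M,\wedge^n\Theta_M)$.
\end{condition}

\begin{theorem}[Liu--Todorov--Yau--Zuo]\label{main}
\textbf{A.} A family of polarized CY manifolds over $U$ which satisfies Condition \ref{Y} is rigid. \textbf{B.} Up to isomorphism, there are only finitely many families of polarized CY manifolds over $U$ which have a given Hilbert polynomial and satisfy Condition \ref{Y}.
\end{theorem}

By Riemann--Roch, fixing the $C^\infty$ type of the fibre together with its polarization class fixes the Hilbert polynomial. In \cite{LTYZ1} the hypothesis also appears in the form ``$\wedge^n\phi\neq0$ for \emph{every} $\phi\neq0$''. That version is Corollary \ref{every} below.

The original proof uses the Teichm\"uller space, Viehweg's quasi-projectivity theorem \cite{V1}, the description of deformations of period maps by Peters \cite{Pe}, Yau's Schwarz lemma and Bishop's compactness theorem. The rigidity statement also follows from the work of Viehweg and Zuo. See \cite{VZ} and the account by Zhang in \cite{Zh}.

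The four authors later gave a simplified proof in \cite{LTYZ2}, which is the work closest to ours. There rigidity comes from Deligne's canonical extension and Simpson's polystability theorem on a punctured curve \cite{Si}. Boundedness comes from Viehweg's ample sheaves on the moduli space, their nef extensions to a compactification \cite{V2}, and the Arakelov inequality of \cite{VZ}. More recently, a compactification on which the Hodge bundle is ample was constructed in \cite{BFMT}, and a different rigidity criterion was found in \cite{SYZ}.

Two observations let us do without these theorems. First, a deformation over the unit disk $\Delta$ provides a whole disk $\{s\}\times\Delta$ for each $s\in U$, however close $s$ is to $S$. The Schwarz lemma on these disks bounds the deformation uniformly, so the degenerate fibres never have to be examined. Second, it suffices to bound degrees on a minimal subvariety which contains infinitely many of our curves, and there a divisor may be discarded. For this we need the Weil--Petersson form to be strictly positive at only one point. Besides the foundations of Hodge theory, moduli theory and algebraic geometry, we quote three textbook results: Ahlfors' lemma, the Skoda--El Mir extension theorem and Nadel's vanishing theorem. Part \textbf{A} needs only the first.

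The individual ideas have earlier sources, and our contribution is the shorter route through them. The principle that deformations are parallel is found in the work of Faltings, Noguchi, Peters, and Jost and Yau. See \cite{Fa}, \cite{No}, \cite{Pe} and \cite{JY}. For the use of distance decreasing on spaces of maps, compare \cite{No}. Lemma \ref{schwarz} is due to Griffiths and Schmid \cite{GS}, and we prove it as in \cite{Si} and \cite{SS}. The last step of Theorem \ref{rigid} is a pointwise form of the orthogonal splitting in \cite{LTYZ2}. Brunebarbe and Cadorel \cite{BC} replaced asymptotic Hodge theory by Ahlfors' lemma and a bigness criterion in their study of the logarithmic cotangent bundle. We apply their idea to the Weil--Petersson form, whose Poincar\'e growth is known from \cite{LS}. Level structures are used as in \cite{Po} and \cite{LTYZ1}.

\section{Moduli of Polarized CY Manifolds}

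\subsection{Basic Definitions}

\begin{definition}
A CY manifold is a connected projective manifold $M$ of dimension $n\geq2$ with trivial canonical bundle and $H^1(M,\mathcal O_M)=0$. A polarized family is a smooth proper family of CY manifolds with a relatively ample line bundle, taken modulo line bundles from the base. Families over $U$ are algebraic. A family $\mathcal X\to U$ is rigid if every holomorphic polarized family over $U\times\Delta$ which restricts to $\mathcal X$ over $U\times\{0\}$ is isomorphic to $\mathcal X\times\Delta$.
\end{definition}

A line bundle on $M$ is determined by its Chern class. Hodge symmetry and Serre duality give $H^0(M,\Theta_M)=H^0(M,\Omega_M^{n-1})=0$.

\begin{definition}
A variation of CY type is a polarized variation of Hodge structure $H=H^{n,0}\oplus\dots\oplus H^{0,n}$ in which $H^{n,0}$ has rank one. We write $\Omega$ for a local holomorphic generator of $H^{n,0}$. For a tangent vector $v$ of the base, $\theta_v:H^{p,q}\to H^{p-1,q+1}$ is the map induced by the flat connection. The Yukawa coupling is $v\mapsto\theta_v^n\Omega$.
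\end{definition}

The primitive middle cohomology of a polarized family is such a variation, and $\theta_v$ is the cup product with the Kodaira--Spencer class $\phi_v$. See \cite{Gr}. Contraction with $\Omega$ identifies $\wedge^k\Theta_M$ with $\Omega_M^{n-k}$. Hence
\begin{equation}\label{torelli}
\theta_v\Omega=0\iff\phi_v=0,\qquad\qquad \theta_v^n\Omega=0\iff\wedge^n\phi_v=0.
\end{equation}

\subsection{A Smooth Finite Cover of the Moduli Space}

This subsection is needed only for part \textbf{B}. Fix a Hilbert polynomial $h$. We use the following standard facts.

\begin{enumerate}
\item[(M1)] Polarized CY manifolds with Hilbert polynomial $h$ form a separated Deligne--Mumford stack $\mathfrak M_h$ of finite type over $\mathbb C$. In particular, the scheme of isomorphisms between two polarized families is finite and unramified over the base. This comes from the Hilbert scheme, \cite{Ma} and \cite{MM}.
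\item[(M2)] The universal deformation space $\mathcal K$ of a polarized CY manifold $(M,L)$ is smooth, and its Kodaira--Spencer map is injective. See \cite{Ti} and \cite{To}.
\item[(M3)] A separated Deligne--Mumford stack of finite type over $\mathbb C$ has a coarse space, which is a separated algebraic space of finite type. Near each point it is the quotient of the deformation space by the automorphism group. See \cite{KM}.
\end{enumerate}

Put $\Lambda=H^n(M,\mathbb Z)/\mathrm{Tor}$. A level structure on $M$ is a basis of $\Lambda/3\Lambda$. Level structures define a finite \'etale cover of $\mathfrak M_h$. Let $\mathcal M$ be the coarse space of this cover.

\begin{lemma}\label{level}
$\mathcal M$ is smooth, and the primitive cohomology descends to a variation $H$ of CY type on $\mathcal M$. For every non-zero tangent vector $v$ of $\mathcal M$ we have $\theta_v\Omega\neq0$.
\end{lemma}

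\pf An automorphism $g$ of $(M,L)$ has finite order. If it fixes a level structure, it acts trivially on $\Lambda$, because the kernel of $GL(\Lambda)\to GL(\Lambda/3\Lambda)$ is torsion free. By (\ref{torelli}) the line $H^{n,0}$ embeds the germ $\mathcal K$ in $\mathbb P(\Lambda\otimes\mathbb C)$, and this embedding is equivariant. So $g$ acts trivially on $\mathcal K$ and on the variation over it. By (M3) the spaces $\mathcal K$ are charts of $\mathcal M$, and their variations glue. The last assertion is (\ref{torelli}). $\blacksquare$

\section{Yukawa Coupling and Rigidity}

\subsection{A Curvature Identity}

Let $H$ be a variation of CY type on a connected manifold with local coordinates $z_j$. Give $H$ the Hodge metric, and give $\mathrm{End}(H)$ the metric $\langle a,b\rangle=\mathrm{tr}(ab^*)$. The flat connection has the form
\[
\nabla_j=D_j+\theta_j,\qquad \nabla_{\bar j}=D_{\bar j}+\theta_j^*,
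\]
where $D$ is the sum of the Chern connections of the bundles $H^{p,q}=F^p/F^{p+1}$. Sorting the equation $\nabla^2=0$ by Hodge type gives
\begin{equation}\label{flat}
[\theta_j,\theta_k]=0,\qquad D_{\bar j}\theta_k=0,\qquad [D_{\bar j},D_j]=[\theta_j,\theta_j^*].
\end{equation}
So a holomorphic section $e$ of $\bigoplus H^{p,q}$ satisfies
\begin{equation}\label{bochner}
\partial_j\bar\partial_j|e|^2=|D_je|^2+\langle D_{\bar j}D_je,e\rangle
=|D_je|^2+|\theta_j^*e|^2-|\theta_je|^2 .
\end{equation}
The same computation holds in $\mathrm{End}(H)$, where $\theta_j$ and $\theta_j^*$ act by commutators. Take $e=\theta_k$. By (\ref{flat}) it is holomorphic and the negative term vanishes. This gives our basic identity:
\begin{equation}\label{key}
\partial_j\bar\partial_j|\theta_k|^2=|D_j\theta_k|^2+\bigl|[\theta_j^*,\theta_k]\bigr|^2 .
\end{equation}

\subsection{The Schwarz Lemma}

Ahlfors' lemma \cite{Ah} is the following statement. Let $c>0$. If $g\geq0$ is smooth on $\Delta$ and $\partial_z\bar\partial_z\log g\geq 2g/c$ wherever $g>0$, then $g\leq c(1-|z|^2)^{-2}$.

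Let $P$ act on $H^{p,q}$ as multiplication by $p$, and put $c=2|P|^2$. This constant depends only on the Hodge numbers.

\begin{lemma}\label{schwarz}
Every variation of CY type on $\Delta$ satisfies $|\theta_z|^2\leq c(1-|z|^2)^{-2}$.
\end{lemma}

\pf Write $\theta=\theta_z$ and $g=|\theta|^2$. Since $\theta=[\theta,P]$, we have
\[
g=\langle[\theta,P],\theta\rangle=\langle P,[\theta^*,\theta]\rangle\leq|P|\,\bigl|[\theta^*,\theta]\bigr|.
\]
Also $|\partial_zg|^2\leq g\,|D_z\theta|^2$. So where $g>0$, the identity (\ref{key}) with $j=k$ gives
\[
\partial_z\bar\partial_z\log g\geq\bigl|[\theta^*,\theta]\bigr|^2/g\geq 2g/c.
\]
Now apply Ahlfors' lemma. $\blacksquare$

\subsection{Rigidity}

Let $s$ be a local coordinate on $U$, and let $t$ be the coordinate on $\Delta$.

\begin{theorem}\label{rigid}
Let $H$ be a variation of CY type on $U\times\Delta$. If $\theta_s^n\Omega\neq0$ at some point, then $\theta_t\Omega=0$ everywhere.
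\end{theorem}

\pf Put $\sigma=\theta_t$. This endomorphism is defined on all of $U\times\Delta$. Lemma \ref{schwarz}, applied to the disks $\{s\}\times\Delta$, gives $|\sigma|^2\leq c(1-|t|^2)^{-2}$. So $|\sigma|^2$ is bounded on each curve $U\times\{t\}$. By (\ref{key}) it is subharmonic there. It therefore extends subharmonically to the compact curve $C$, and is constant. Now (\ref{key}) gives $[\theta_s^*,\sigma]=0$, that is, $[\sigma^*,\theta_s]=0$.

We also have $[\sigma,\theta_s]=0$, so $\sigma^*\sigma$ commutes with $\theta_s$. On the line $H^{n,0}$ it is multiplication by $|\sigma\Omega|^2/|\Omega|^2$, and on $H^{0,n}$ it is zero. Hence
\begin{equation}\label{end}
\frac{|\sigma\Omega|^2}{|\Omega|^2}\,\theta_s^n\Omega=\theta_s^n\sigma^*\sigma\,\Omega=\sigma^*\sigma\,\theta_s^n\Omega=0 .
\end{equation}
Thus the holomorphic map $\sigma|_{H^{n,0}}$ vanishes on a non-empty open set, and so everywhere. Theorem \ref{rigid} is proved. $\blacksquare$

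\medskip
\noindent\textbf{Proof of Theorem \ref{main}.A: }Let $\pi:\mathcal Y\to U\times\Delta$ be a deformation of $\mathcal X$. By Theorem \ref{rigid} and (\ref{torelli}), the Kodaira--Spencer class of $\partial/\partial t$ is zero on every fibre. Let $\Theta_\pi$ be the relative tangent sheaf. Then $\pi_*\Theta_\pi=0$, and $R^1\pi_*\Theta_\pi$ is a vector bundle with fibres $H^1(M,\Theta_M)$, since Hodge numbers are constant. So $\partial/\partial t$ has a unique holomorphic lift to $\mathcal Y$. As $\pi$ is proper, the flow of this lift identifies $\mathcal Y$ with $\mathcal X\times\Delta$. The flow preserves the Chern class of the polarization, and hence the polarization. $\blacksquare$

\medskip
Theorem \ref{rigid} and Lemma \ref{level} also give rigidity in terms of maps.

\begin{corollary}\label{maprigid}
Let $F:U\times\Delta\to\mathcal M$ be holomorphic. If the Yukawa coupling of $F(\cdot,0)^*H$ is not identically zero, then $F$ does not depend on $t$.
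\end{corollary}

\section{Moduli of Maps and Finiteness}

\subsection{The Weil--Petersson Form and Boundedness}

Write $dd^c=\frac{i}{2\pi}\partial\bar\partial$. The Weil--Petersson form of a variation of CY type is the Chern form $\omega=-dd^c\log|\Omega|^2$ of $H^{n,0}$. Since $\theta_j^*\Omega=0$ and $D_j\Omega$ is proportional to $\Omega$, formula (\ref{bochner}) gives
\begin{equation}\label{wp}
-\partial_j\bar\partial_j\log|\Omega|^2=|\theta_j\Omega|^2/|\Omega|^2\leq|\theta_j|^2 .
\end{equation}
So $\omega\geq0$, and on $\mathcal M$ the form $\omega$ is positive definite. For a Riemann surface $R$ covered by $\Delta$, let $\omega_R$ be the Poincar\'e form induced by $-dd^c\log(1-|z|^2)$. By (\ref{wp}) and Lemma \ref{schwarz}, every holomorphic map $f$ from $R$ to the base of the variation satisfies
\begin{equation}\label{area}
f^*\omega\leq c\,\omega_R .
\end{equation}

We now convert bounds on area into bounds on degree. We use two general theorems.

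\begin{enumerate}
\item[(E)] (Skoda--El Mir, \cite[III.2.3]{D1}.) Suppose that a closed positive current is defined outside an analytic set and has locally finite mass near it. Then its extension by zero is closed.
\item[(N)] (Nadel, \cite[5.11]{D2}.) Let $L$ be a line bundle on a projective manifold with canonical bundle $K$. Suppose that $c_1(L)$ contains a closed $(1,1)$-current, locally $dd^c\varphi$, which dominates a K\"ahler form. Let $\mathcal J$ be the ideal of holomorphic germs $g$ with $|g|^2e^{-\varphi}$ locally integrable. Then $H^1(K\otimes L\otimes\mathcal J)=0$.
\end{enumerate}

Below we write line bundles additively and use the same letters for their classes.

\begin{theorem}\label{bound}
Let $\overline Z$ be a connected projective manifold of dimension $r\geq1$ with an ample line bundle $A$. Let $Z$ be the complement of a simple normal crossing divisor $\mathcal D_\infty$. Suppose that $Z$ carries a variation of CY type whose form $\omega$ is positive definite at some point $x$. Then there are an integer $m>0$ and an effective divisor $E$ such that
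\[
\deg f^*A\leq m\int_Uf^*\omega
\]
for every morphism $f:C\to\overline Z$ with $f(U)\subset Z$ and $f(C)\not\subset E$.
\end{theorem}

\pf The theorem follows from two lemmas.

\begin{lemma}\label{current}
The extension $T$ of $\omega$ by zero is a closed positive current on $\overline Z$. Its class $\alpha$ is a real linear combination of classes of line bundles. If $f:C\to\overline Z$ maps $U$ into $Z$, then $\deg f^*\alpha=\int_Uf^*\omega$.
\end{lemma}

\pf Take a coordinate polydisk $\Delta^r$ which meets $Z$ in $(\Delta^*)^a\times\Delta^{r-a}$. The function
\[
\psi=-cr\sum_{j\leq a}\log\bigl(-\log|z_j|^2\bigr)-cr\sum_{j>a}\log\bigl(1-|z_j|^2\bigr)
\]
is plurisubharmonic on $\Delta^r$. Off $\mathcal D_\infty$, the form $dd^c\psi$ is $cr$ times the sum of the Poincar\'e forms of the factors. A semipositive Hermitian $r\times r$ matrix is at most $r$ times its diagonal part. So (\ref{area}), applied in each coordinate direction, gives $\omega\leq dd^c\psi$. By (E), $T$ is closed, and $0\leq T\leq dd^c\psi$.

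Write locally $T=dd^cu$. Since $dd^c(\psi-u)\geq0$, we have locally $u\geq\psi-O(1)$. Let $w$ be a coordinate centred at a point of $f^{-1}(\mathcal D_\infty)$. Then
\[
u(f(w))\geq-O\bigl(\log\log(1/|w|)\bigr).
\]
A point mass of $f^*T=dd^c(u\circ f)$ at $w=0$ would force $u(f(w))\leq\delta\log|w|+O(1)$ with $\delta>0$. So there is none, and $\deg f^*\alpha=\int_Cf^*T=\int_Uf^*\omega$.

Finally, $\alpha|_Z=c_1(H^{n,0})$ is rational. Since restriction is defined over $\mathbb Q$, we have $\alpha|_Z=\beta|_Z$ for some $\beta\in H^2(\overline Z,\mathbb Q)$. Then $\alpha-\beta$ is a real combination of the components of $\mathcal D_\infty$. So $\beta$ has type $(1,1)$, and the Lefschetz $(1,1)$ theorem applies to it. $\blacksquare$

\medskip
The next lemma is an easy special case of Boucksom's bigness criterion \cite{Bo}. We prove it by the usual method of inserting a logarithmic pole. See \cite{D2}.

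\begin{lemma}\label{big}
For some $m>0$ and some effective divisor $E$, the class $m\alpha-A-E$ is K\"ahler.
\end{lemma}

\pf Write $\alpha=\sum a_iB_i$ with line bundles $B_i$. Put $L_m=\sum\lfloor ma_i\rfloor B_i+kA$. The classes $\gamma_m=L_m-m\alpha$ stay in a bounded set, and we fix $k$ so large that they are all K\"ahler.

Choose coordinates $z$ centred at $x$. Choose a cut-off function $\chi$ which equals $1$ near $x$ and has compact support in the part of the chart where $\omega>0$. For small $\varepsilon>0$ the current $T'=T+\varepsilon\,dd^c(\chi\log|z|^2)$ is positive. Apply (N) to the sum of $mT'$ and a K\"ahler form in $\gamma_m$. Near $x$ the weight $e^{-\varphi}$ is comparable to $|z|^{-2m\varepsilon}$. So for large $m$ the ideal $\mathcal J$ agrees near $x$ with $\mathfrak m_x^{\lfloor m\varepsilon\rfloor-r+1}$. By (N), the sections of $K+L_m$ map onto $\mathcal O_x/\mathcal J_x$. Hence
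\begin{equation}\label{many}
h^0(\overline Z,K+L_m)\geq\binom{\lfloor m\varepsilon\rfloor}{r}.
\end{equation}

Fix a smooth divisor $Y$ so ample that $Y-K-A-\gamma_m$ is K\"ahler for all $m$. The bundle $K+L_m$ is a sum of $O(m)$ bundles from a fixed finite list. So its restriction to $Y$ embeds in an $O(m)$-th power of a fixed ample bundle, and $h^0(Y,K+L_m)=O(m^{r-1})$. By (\ref{many}), for large $m$ some non-zero section of $K+L_m$ vanishes on $Y$. Write its divisor as $Y+E$. Then $m\alpha-A-E=Y-K-A-\gamma_m$. $\blacksquare$

\medskip
If $f(C)\not\subset E$, then $\deg f^*E\geq0$. So the two lemmas give
\[
\deg f^*A\leq m\deg f^*\alpha=m\int_Uf^*\omega .
\]
Theorem \ref{bound} is proved. $\blacksquare$

\subsection{Finiteness of the Set of Maps}

\begin{theorem}\label{maps}
For any smooth connected algebraic curve $U$, there are only finitely many morphisms $f:U\to\mathcal M$ such that the Yukawa coupling of $f^*H$ is not identically zero.
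\end{theorem}

\pf After removing some points we may assume that $U$ is covered by $\Delta$. Its Poincar\'e area is finite.

Suppose that there are infinitely many such maps. Since $\mathcal M$ is noetherian, there is a minimal reduced closed subspace $W\subset\mathcal M$ into which infinitely many of them map. By minimality $W$ is irreducible, and only finitely many of them map into any given proper closed subset of $W$. The maps are not constant, so $\dim W\geq1$.

Chow's lemma \cite[IV.3.1]{Kn} and Hironaka's theorem give a projective birational morphism $\mu:Z\to W$, where $Z$ is the complement of a simple normal crossing divisor in a projective manifold $\overline Z$. Let $W^0\subset W$ be a dense Zariski open set over which $\mu$ is an isomorphism. The form $\mu^*\omega$ is positive definite over $W^0$, so Theorem \ref{bound} applies to $\mu^*H$ and gives a divisor $E$. Shrink $W^0$ so that it misses $\mu(E\cap Z)$.

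Infinitely many of our maps go into $W$ and meet $W^0$. Since $\mu$ is proper, each of them lifts uniquely to $Z$, and the lift extends to a morphism $C\to\overline Z$. By Theorem \ref{bound} and (\ref{area}), these lifts have degree at most $mc\int_U\omega_U$.

Morphisms $C\to\overline Z$ of bounded degree form a scheme $Q$ of finite type. See \cite[I.1]{Ko}. Those which do not send $U$ into $Z$ form the image of a closed subset of $U\times Q$. So those which do send $U$ into $Z$ form a constructible set, which is a finite union of smooth connected varieties. As there are infinitely many lifts, one of them lies on a variety of positive dimension. A disk through it gives a holomorphic map $F:U\times\Delta\to Z$ such that $F(\cdot,0)$ is this lift and the maps $F(\cdot,t)$ are distinct.

By Corollary \ref{maprigid}, $\mu\circ F$ does not depend on $t$. This contradicts the uniqueness of the lift. Theorem \ref{maps} is proved. $\blacksquare$

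\subsection{From Maps to Families}

\noindent\textbf{Proof of Theorem \ref{main}.B: }The group $\pi_1(U)$ is finitely generated, so it has finitely many subgroups of index at most $N$. Their intersection defines a finite \'etale Galois cover $U_N\to U$. It dominates every connected \'etale cover of degree at most $N$.

By (M1) the rank of $\Lambda$ is bounded in terms of $h$. So there is one $N$ such that all our families acquire a level structure over $U_N$. Each of them then defines a morphism $U_N\to\mathcal M$, and by Theorem \ref{maps} only finitely many morphisms occur. It remains to fix a family $\mathcal X$ and to show that only finitely many families $\mathcal X'$ have the same polarized fibre as $\mathcal X$ over each point of $U$.

Let $b$ be the order of the automorphism group of one polarized fibre of $\mathcal X$. The scheme $\mathrm{Isom}_U(\mathcal X,\mathcal X')$ is finite, unramified and surjective over the smooth curve $U$. So a reduced component which dominates $U$ is an \'etale cover of degree at most $b$. Hence $\mathcal X$ and $\mathcal X'$ have the same pull-back $\widetilde{\mathcal X}$ to $U_b$.

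Thus $\mathcal X'$ is the quotient of $\widetilde{\mathcal X}$ by a lift of the finite Galois group of $U_b\to U$. Two lifts of one deck transformation differ by an automorphism of the polarized family $\widetilde{\mathcal X}\to U_b$. By (M1), such an automorphism is determined by its restriction to one fibre. So each deck transformation has at most $b$ lifts, and there are finitely many $\mathcal X'$. Theorem \ref{main} is proved. $\blacksquare$

\subsection{Some Consequences}

\begin{corollary}\label{every}
Let $(M,L)$ be a polarized CY manifold such that $\wedge^n\phi\neq0$ for every non-zero $\phi\in H^1(M,\Theta_M)$. Then the non-isotrivial families over $U$ whose fibres are deformation equivalent to $(M,L)$ are rigid and finite in number.
\end{corollary}

\pf The map $\phi\mapsto\wedge^n\phi$ is a homogeneous polynomial with values in the line $H^n(M,\wedge^n\Theta_M)$. It has no non-trivial zero, so $\dim H^1(M,\Theta_M)\leq1$. A non-isotrivial family as in the statement gives a non-constant map from some $U_N$ to a component of $\mathcal M$ which contains a point above $(M,L)$. This component is therefore a curve. Its Yukawa coupling is non-zero at that point, and hence outside a discrete set. So the family satisfies Condition \ref{Y}, and Theorem \ref{main} applies. $\blacksquare$

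\begin{remark}
The exponent $n$ enters (\ref{end}) only through the equation $\sigma\theta_s^n\Omega=0$. Suppose that $l\geq1$ and that on a component of $\mathcal M$ all products of $l+1$ operators $\theta_v$ kill $\Omega$. Then the same proofs give rigidity and finiteness for the families in this component with $\theta_s^l\Omega\not\equiv0$. This is the extension to Yukawa couplings of maximal length obtained in \cite{LTYZ2}.
\end{remark}

\end{document}
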